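\documentclass[12pt]{amsart}
\usepackage[a4paper,text={16cm,24cm},centering]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\N{\mathcal N}
\def\LL{\mathcal L}
\def\Dt{\partial_t}
\def\Dx{\Delta_x}
\def\eb{\varepsilon}
\def\DOM{\big|_{\partial\omega}}
\def\dist{\operatorname{dist}}

\begin{document}
\title[Sharp rates for elliptic attractors]{Sharp convergence rates for elliptic attractors in the parabolic singular limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
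We study a semi-linear elliptic system in a cylinder which degenerates, as $\eb\to0$, into a gradient reaction-diffusion system with hyperbolic equilibria. Vishik and Zelik proved that its attractors converge at a H\"older rate with an unspecified exponent. Under the same assumptions, we find the optimal exponent. It is governed by a number $\kappa\in(0,1]$ computed from the spectra of the equilibria and the non-transversal heteroclinic orbits of the limit system. For smooth periodic forces, the symmetric distance between the attractors is $O(\eb^{\min\{1,2\kappa\}})$, and for $\kappa>1/2$ (in particular, in the Morse--Smale case) we obtain its exact asymptotics. General almost-periodic forces are treated as well. Examples show that the estimates are attained for every value of $\kappa$, so hyperbolicity alone guarantees no fixed power of $\eb$.
\end{abstract}

\maketitle
\tableofcontents

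\section{Introduction}\label{s1}

This paper deals with the elliptic system
\begin{equation}\label{ell}
a(\eb^2\Dt^2u+\Dx u)-\gamma\Dt u-f(u)=g_\eb(t):=g(t/\eb),\qquad u\DOM=0,
\end{equation}
in the cylinder $\Omega:=\R\times\omega$. Here $\omega\subset\R^n$ is a smooth bounded domain, $u$ takes values in $\R^k$, $a$ and $\gamma$ are positive definite symmetric matrices, $f$ is a gradient, the force $g$ is almost-periodic in $t$, and $\eb>0$ is small. Up to a stretching of $t$, its bounded solutions are profiles of waves travelling along the cylinder with a speed of order $1/\eb$.

The idea of reading the axial variable as time goes back to Kirchg\"assner \cite{Ki}; see \cite{CMS,Sch} for the case of fast waves. From this point of view, the sets
$$
\A_\eb(t):=\{u(t):\ u\text{ is a bounded solution of \eqref{ell} in }\Omega\}
$$
form a nonautonomous attractor, and the closure $\A_\eb$ of their union is the uniform attractor. The limit of \eqref{ell} is the parabolic system
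\begin{equation}\label{par}
\gamma\Dt u=a\Dx u-f(u)-\bar g,\qquad u\DOM=0,
\end{equation}
where $\bar g$ is the mean of $g$. Let $\A_0$ be its global attractor in the phase space $V$ specified in Section \ref{s2}, and consider the symmetric Hausdorff distance
$$
D(\eb):=\dist_V^{sym}(\A_\eb,\A_0).
$$
Assuming that the equilibria of \eqref{par} are hyperbolic, Vishik and Zelik \cite[Theorem 7.2, Corollaries 7.3 and 7.4]{VZ} proved that $D(\eb)\to0$ and that
\begin{equation}\label{old}
D(\eb)\le C\eb^{\kappa_1}\quad\text{for some }\kappa_1\in(0,1/2)
\end{equation}
if $g-\bar g$ has a bounded primitive. Our aim is to find the optimal form of \eqref{old} under the same assumptions.

In Section \ref{s2}, we attach an exponent to \eqref{par}. For an equilibrium $z$, let $\mu(z)$ be the weakest rate of contraction and $\lambda(z)\ge0$ the strongest rate of expansion. We write $z\Rightarrow z'$ if some chain of heteroclinic orbits from $z$ to $z'$ contains a non-transversal orbit, and set
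\begin{equation}\label{kappa}
\kappa(z):=\frac{\mu(z)}{\mu(z)+\lambda(z)},\qquad
\kappa:=\min_{z_0\Rightarrow z_1\Rightarrow\dots\Rightarrow z_N}\kappa(z_1)\cdots\kappa(z_N).
\end{equation}
The empty product is allowed, and $\kappa=1$ exactly when \eqref{par} is Morse--Smale. In Section \ref{s3}, we show that $\delta$-pseudo-trajectories of \eqref{par}, and of its small nonautonomous perturbations, lie within $C\delta^\kappa$ of the corresponding attractor.

Section \ref{s4} contains the main result, Theorem \ref{main}. Let $w_\eb$ be the bounded solution of the \emph{linear} problem
\begin{equation}\label{w}
a(\eb^2\Dt^2w_\eb+\Dx w_\eb)-\gamma\Dt w_\eb=g_\eb-\bar g,\qquad w_\eb\DOM=0,
\end{equation}
let $H_\eb(t):=\frac12\int_\R e^{-|s|}(g_\eb(t-s)-\bar g)\,ds$, and put
\begin{equation}\label{rd}
\rho(\eb):=\sup_t\|w_\eb(t)\|_V,\qquad \delta(\eb):=\eb^2+\sup_t\|H_\eb(t)\|_{L^2(\omega)}.
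\end{equation}
By comparing $\A_\eb(t)$ with the translate $\A_0+w_\eb(t)$, we prove that
$$
D\le C(\rho+\delta^\kappa),\qquad\text{and}\qquad D/\rho\to1\ \text{ if }\ \delta^\kappa=o(\rho).
$$
If $g-\bar g$ has a smooth almost-periodic primitive $G$ of zero mean, this gives $D\le C\eb^\kappa$. The bound improves to $C\eb^{\min\{1,2\kappa\}}$ for periodic $G$ and to $C\eb^{2\kappa}$ for $G=0$. Moreover,
\begin{equation}\label{asym}
D(\eb)=\eb\sup_t\|\gamma^{-1}G(t)\|_V+o(\eb)
\end{equation}
if $\kappa=1$, and also if $G$ is periodic and $\kappa>1/2$.

One could hope that the linear rate holds without transversality. Section \ref{s5} disproves this: the powers $\kappa$ and $\min\{1,2\kappa\}$ are optimal for every value of $\kappa$ and every number of factors in \eqref{kappa}.

Let us compare this with earlier work. H\"older continuity of regular attractors was studied in \cite{BV,HR,Ko} and, for nonautonomous perturbations, in \cite{VZC}. The quotient in \eqref{kappa} is a local version of the balance between attraction and divergence of trajectories used by Babin and Vishik \cite{BV}. For Morse--Smale systems with an inertial manifold, optimal rates have been derived from Lipschitz shadowing, see \cite{Pi,AS,CP}. Without an inertial manifold, Arrieta, Carvalho and Takaessu \cite{ACT} proved Lipschitz shadowing on a Morse--Smale attractor and H\"older shadowing near it. We take from these works the idea of viewing the solutions of one system as pseudo-trajectories of the other, but we assume neither transversality nor an inertial manifold. Our tools are Hadamard's graph transform and a quantitative form of the inclination lemma of Palis \cite{Pa}.

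The linear estimates which we need are placed in the Appendix.

\section{Assumptions and the exponent of the limit attractor}\label{s2}

In this section, we fix the setting and recall the facts taken from \cite{VZ}. The following assumptions, which are those of \cite[Theorem 7.2]{VZ}, hold throughout:
\begin{equation}\label{ass}
\begin{cases}
1.\ \ a=a^*>0,\quad \gamma=\gamma^*>0,\quad f=\nabla F\in C^2(\R^k,\R^k);\\
2.\ \ f(v).v\ge-C,\quad f'(v)\ge-C,\quad |f(v)|\le C(1+|v|^q),\quad (n-2)q<n+2;\\
3.\ \ g\text{ is almost-periodic in }L^{p_1}(\omega),\quad p_1>p>\max\{4,n+2\};\\
4.\ \ \text{all equilibria of \eqref{par} are hyperbolic.}
\end{cases}
\end{equation}
The phase space is $V:=\{u\in W^{2-2/p,p}(\omega):u|_{\partial\omega}=0\}\subset C^1(\bar\omega)$. We write
$$
\|h\|_s:=\sup_T\|h\|_{L^s((T,T+1)\times\omega)},\qquad
\Lambda_\eb:=\gamma\Dt-a(\eb^2\Dt^2+\Dx),
$$
and denote by $R_\eb$ the inverse of $\Lambda_\eb$ in $\Omega$ with the Dirichlet condition (see the Appendix). The time-one map of \eqref{par} is denoted by $S$; it is compact in $V$. Constants never depend on $\eb$.

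\begin{proposition}[\cite{VZ}]\label{known}
For small $\eb\ge0$ the following holds, with constants which are uniform for initial data bounded in $V$ and forces bounded in the norm $\|\cdot\|_p$.

1. The problem $\Lambda_\eb u+f(u)+h=0$, $t>\tau$, $u(\tau)=u_\tau\in V$, has a unique bounded solution $u(t)=U^\eb_h(t,\tau)u_\tau$, and $|u|\le C$. Solutions bounded in the whole of $\Omega$ satisfy $\sup_t\|u(t)\|_V\le C$.

2. The maps $U_h^\eb(\tau+1,\tau):V\to V$ are bounded in $C^{1,1}$ on balls. Two solutions with forces $h_1$ and $h_2$ satisfy
\begin{equation}\label{lip}
\|u_1(t)-u_2(t)\|_V\le C\big(\|u_1(\tau)-u_2(\tau)\|_V+\|h_1-h_2\|_p\big),\qquad 1\le t-\tau\le2.
\end{equation}

3. $\|U^\eb_{\bar g}(1,0)u_0-Su_0\|_V\le C\eb^{\alpha_0}$ for some $\alpha_0>0$.
\end{proposition}

In the numbering of the arXiv version of \cite{VZ}, the first assertion is contained in Theorems 2.3 and 3.1, the second in Corollary 3.7 and Lemma 3.2 (with the interior estimate of Corollary 8.7), and the third in Corollary 5.2 and Theorem 5.5.

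System \eqref{par} has a Lyapunov function and finitely many equilibria, and every other solution bounded on $\R$ is a heteroclinic orbit between two different equilibria, see \cite{BV}. At an equilibrium $z$, the operator $\gamma^{-1}(a\Dx-f'(z))$ is self-adjoint for the product $(\gamma\cdot,\cdot)_{L^2}$. We denote by $-\mu(z)$ its largest negative eigenvalue and by $\lambda(z)$ the positive part of its largest eigenvalue.

\begin{definition}
For a heteroclinic orbit $\xi$, let $E^u(t)$ and $E^s(t)$ consist of the values at time $t$ of the solutions of the equation of variations along $\xi$ which are defined and bounded on $(-\infty,t]$ and on $[t,\infty)$ respectively. The orbit is \emph{transversal} if $E^u(t)+E^s(t)=V$ for all large $t$. The \emph{exponent} $\kappa$ of \eqref{par} is defined by \eqref{kappa}.
\end{definition}

This is the usual transversality of the unstable and the local stable manifolds. Chains contain no cycles, so $\kappa>0$. An orbit ending at a stable equilibrium is transversal, so $\kappa=1$ if and only if all heteroclinic orbits are transversal.

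\section{Pseudo-trajectories near a regular attractor}\label{s3}

In this section, $\delta>0$ is an arbitrary small number and $\eta:=1/\ln(1/\delta)\ge\delta$. We fix a ball $B\supset\A_0$ of $V$ centered at zero and consider maps $T_m:2B\to V$ and points $x_m\in B$, $m\in\Z$, such that
\begin{equation}\label{pseudo}
\|T_m-S\|_{C^1(2B)}\le\eta,\qquad \|x_{m+1}-T_mx_m\|_V\le\delta.
\end{equation}
Let $\A_T(m)$ be the set of end points $y_m$ of all sequences $(y_l)_{l\le m}\subset2B$ with $y_{l+1}=T_ly_l$, and let $d_m:=\dist(x_m,\A_T(m))$.

\begin{theorem}\label{abs}
There exist $\delta_0>0$ and $C$, depending only on $S$ and $B$, such that \eqref{pseudo} with $\delta\le\delta_0$ implies $d_m\le C\delta^\kappa$ for all $m\in\Z$.
\end{theorem}

\begin{proof}
We begin near an equilibrium $z$. Let $L:=DS(z)$, $\mu:=\mu(z)$, $\lambda:=\lambda(z)$, and let $V=V_+\oplus V_-$ be the splitting into the unstable and stable subspaces. We use the equivalent norm $|v|:=\max\{|v^+|,|v^-|\}$, where $|v^+|^2:=(\gamma v^+,v^+)_{L^2}$ and $|v^-|:=\sup_{m\ge0}e^{\mu m}\|L^mv^-\|_V$. The supremum is finite because the eigenvalue $-\mu$ is semisimple. For some $\nu>0$,
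$$
|Lv^-|\le e^{-\mu}|v^-|,\qquad e^\nu|v^+|\le|Lv^+|\le e^\lambda|v^+|.
$$
We choose $b>0$ and then $r>0$, the same for all equilibria, so that $e^{-\mu}\le1-10b$, $e^\nu\ge1+10b$ and, for small $\delta$ and $|x-z|,|y-z|\le9r$,
\begin{equation}\label{loc}
|T_mx-T_my-L(x-y)|\le C(|x-z|+|y-z|+\eta)|x-y|\le b|x-y|.
\end{equation}
Let $O_z:=\{|x-z|<r\}$. We take $r$ so small that these balls have disjoint closures and consecutive points $x_m$ never lie in different balls. A \emph{stay} is an interval of indices on which $x_m\in O_z$.

At interior points of a stay, \eqref{loc} shows that $a_l:=|x_l-z|$ satisfies
$$
a_l\le(1+9b)^{-1}\max\{a_{l-1},a_{l+1}\}+C\eta
$$
(estimate the stable component from the previous step and the unstable one from the next step). Iterating this, we get, for every stay $[m_0,m]$,
\begin{equation}\label{sum}
\sum_{l=m_0}^m|x_l-z|\le C+C\eta(m-m_0).
\end{equation}

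By a \emph{disc} over $x\in O_z$ of radius $\sigma\le2r$ we mean a set
$$
\Gamma=\{x+v+\varphi(v):\ v\in V_+,\ |v|\le\sigma\},
$$
where $\varphi$ is a $1$-Lipschitz map into $V_-$ whose \emph{height} $h:=|\varphi(0)|$ is at most $3\sigma$. If $V_+=\{0\}$, a disc is a point.

\begin{lemma}\label{graph}
Let $\Gamma$ be such a disc, $x'\in O_z$ and $|T_mx-x'|\le\delta'\le b\sigma$. Then $T_m\Gamma$ contains a disc $\Gamma'$ over $x'$ (the transform of $\Gamma$) of radius $\sigma$ and height
\begin{equation}\label{height}
h'\le(e^{-\mu}+2\beta)h+2\delta',\qquad \beta:=\min\{b,\,C(|x-z|+h+\eta)\}.
\end{equation}
The coordinate $v$ of the preimage of a point of $\Gamma'$ is a $1$-Lipschitz function of the coordinate $v'$ of that point, and $|v|\le|v'|+h+\delta'$.
\end{lemma}

\begin{proof}
By \eqref{loc}, the map $\N(v):=T_m(x+v+\varphi(v))-x'-L(v+\varphi(v))$ is $b$-Lipschitz, and $|\N(0)|\le\beta h+\delta'\le4b\sigma$. For $|v'|\le\sigma$, the map $v\mapsto L^{-1}(v'-\N^+(v))$ is therefore a contraction of the ball $|v|\le\sigma$. Since $e^\nu-b\ge1$, its fixed point $v(v')$ is $1$-Lipschitz in $v'$ and $|v(0)|\le|\N(0)|$. The function $\varphi'(v'):=L\varphi(v)+\N^-(v)$ has Lipschitz constant at most $e^{-\mu}+b\le1$, and $|\varphi'(0)|\le e^{-\mu}h+2|\N(0)|\le3\sigma$.
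\end{proof}

Take $x=x'=z$, $\sigma=2r$ and $\delta'=C\eta$. The transform contracts the uniform distance between graphs by the factor $e^{-\mu}+2b$. Starting from the flat disc at a time tending to $-\infty$, we obtain, as usual, the local unstable manifold. It is a disc over $z$ of height $O(\eta)$ contained in $\A_T(m)$. Consequently, if $x_m\in O_z$, then
\begin{equation}\label{restart}
d_m\le|x_m-z|+C\eta,\quad\text{and $\A_T(m)$ contains a disc over $x_m$ of radius $r$.}
\end{equation}

\begin{lemma}\label{stay}
Let $[m_0,m]$ be a stay near $z$. Then
\begin{equation}\label{grow}
d_m\le Ce^{(\lambda+C\eta)(m-m_0)}(d_{m_0}+\delta).
\end{equation}
The successive transforms over $x_l$ of a disc over $x_{m_0}$ of radius $\sigma\ge C\delta$ have heights
\begin{equation}\label{decay}
h_m\le C\big(e^{-\mu(m-m_0)}h_{m_0}+\delta\big).
\end{equation}
\end{lemma}

\begin{proof}
We apply $T_l$ to an almost nearest point of $\A_T(l)$. By \eqref{loc} and \eqref{restart},
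$$
d_{l+1}\le\big(e^\lambda+C(|x_l-z|+\eta)\big)d_l+C\delta,
$$
and the factor may be replaced by $1-9b$ if $\lambda=0$. Together with \eqref{sum}, this gives \eqref{grow}.

Next, \eqref{height} yields $h_l\le(1-8b)^{l-m_0}h_{m_0}+C\delta$. Hence the sum of the numbers $\beta$ along the stay obeys the same bound as \eqref{sum}, and a second use of \eqref{height} gives $h_m\le Ce^{(-\mu+C\eta)(m-m_0)}h_{m_0}+C\delta$. If $m-m_0\le2/(\mu\eta)$, the term $C\eta$ contributes a bounded factor. Otherwise the exponential is at most $e^{-1/\eta}=\delta$. This proves \eqref{decay}.
\end{proof}

We now argue by contradiction. It is enough to show that every sequence of data \eqref{pseudo} with $\delta\to0$ has a subsequence along which $\sup_md_m/\delta^\kappa$ is bounded. We omit the index of the sequence, and all limits refer to it.

\begin{lemma}\label{chain}
Along a subsequence, there exist fixed equilibria $z_0,\dots,z_s$, fixed heteroclinic orbits $\xi_i$ from $z_{i-1}$ to $z_i$, and integers $t_1<\dots<t_s$ with $t_{i+1}-t_i\to\infty$ such that $x_{t_i+m}\to\xi_i(m)$ for each $m$. For every large fixed $M$, the intervals $[t_i+M,t_{i+1}-M]$ are stays near $z_i$, where $t_0:=-\infty$ and $t_{s+1}:=\infty$.
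\end{lemma}

\begin{proof}
The points $x_m$ lie within $2\eta$ of the precompact set $S(B)$. So any shifts of our sequences converge termwise, along a subsequence, to a bounded complete trajectory of $S$. If all $x_m$ lie in $\bigcup O_z$, we take $s=0$. Otherwise we shift by an index $t$ with $x_t\notin\bigcup O_z$ and obtain a heteroclinic orbit, ending at some $z$. Then $x_{t+M}\in O_z$ for a large fixed $M$. If the sequence leaves $O_z$ afterwards, the first exit time $t'$ satisfies $t'-t\to\infty$, and the shifts by $t'$ converge to a heteroclinic orbit starting at $z$. We continue in this way, forward and backward. The Lyapunov function decreases along the chain, so the process stops.
\end{proof}

The next lemma shows that discs pass along transversal orbits without loss.

\begin{lemma}\label{trans}
Let $\xi_i$ be transversal and let $M$ be large and fixed. Suppose that successive transforms $\Gamma_m\subset\A_T(m)$ of radius $\sigma$, with $\delta=o(\sigma)$, are given on a stay which ends at $t_i-M$ and whose length tends to infinity. Then $\A_T(t_i+M)$ contains a disc over $x_{t_i+M}$ of height at most $C(h_{t_i-M}+\delta)$ and of radius $\sigma'$ with $\delta=o(\sigma')$.
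\end{lemma}

\begin{proof}
We may assume that $t_i=0$. Write $\xi:=\xi_i$ and $L_m:=DS(\xi(m))$, and let $V_\pm$ and $V'_\pm$ be the subspaces at $z_{i-1}$ and $z_i$.

We first claim that, for large $M$, the space $E^u(M)$ contains the graph of a linear map $P':V_+'\to V'_-$ with $|P'|\le1/2$. Fix a large $M_0$. For $m\ge M_0$, the maps $L_m$ preserve the cone $|v^-|\le|v^+|/4$ and expand its vectors at least by the factor $1+9b$. Decompose $v\in V_+'$ linearly as $v^u+v^s\in E^u(M_0)+E^s(M_0)$. The images of $v$ stay in the cone and grow exponentially, while those of $v^s$ remain $O(|v|)$. So the images of the vectors $v^u$ at a large time $M$ form the required graph.

Let $h:=h_{-M}$. By \eqref{decay}, $h+\delta=o(\sigma)$. We restrict $\Gamma_{-M}$ to the radius $\sigma_1:=(\sigma(h+\delta))^{1/2}$, so that $\sigma_1\to0$ and $h+\delta=o(\sigma_1)$. Let $\varphi$ be the function defining this smaller disc. For $m\le-M$, the space $E^u(m)$ is tangent to the local unstable manifold of $S$, so it is the graph of a linear map $P_m:V_+\to V_-$ with $|P_m|\le1$. Let us check that
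\begin{equation}\label{flat}
\operatorname{Lip}(\varphi-P_{-M})\to0.
\end{equation}
Take two points of the smaller disc, and let $e_m$ be the difference of their preimages in $\Gamma_m$. By Lemma \ref{graph} and \eqref{decay}, we have $|e_m|\le|e_{-M}|$, and for fixed $m$ the preimages tend to $\xi(m)$ uniformly in the chosen points. Hence $e_{m+1}=L_me_m+o(1)|e_{-M}|$. Since $L_mE^u(m)=E^u(m+1)$, the vectors $n_m:=e_m^--P_me_m^+$ satisfy
$$
|n_{m+1}|\le(e^{-\mu}+2b)|n_m|+o(1)|e_{-M}|,\qquad |n_m|\le2|e_{-M}|.
$$
We may start from an arbitrarily early fixed $m$, so $n_{-M}=o(1)|e_{-M}|$. This is \eqref{flat}.

The derivative of $\mathcal T:=T_{M-1}\circ\dots\circ T_{-M}$ tends to $L_{M-1}\cdots L_{-M}$ uniformly on shrinking neighborhoods of $\xi(-M)$. By the first claim, there is a linear map $J:V_+'\to V_+$ with $L_{M-1}\cdots L_{-M}(1+P_{-M})J=1+P'$. Thus, for $v\in V_+'$ with $|v|\le c\sigma_1$,
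$$
\mathcal T\big(x_{-M}+Jv+\varphi(Jv)\big)=x_M+v+P'v+\N(v),
$$
where $\operatorname{Lip}\N\to0$ and $|\N(0)|\le C(h+\delta)=o(\sigma_1)$. Solving $v+\N^+(v)=v'$ by contraction, we find in the image a disc of radius $c\sigma_1/2$ and height at most $2|\N(0)|$.
\end{proof}

We can now complete the proof. There are at most $2Ms$ steps outside the stays, and on them we use $d_{m+1}\le Cd_m+\delta$. So only the stays have to be considered. We cut the chain into blocks at its non-transversal orbits.

The first stay is unbounded from the left. Starting with the disc \eqref{restart} early enough, we obtain heights $O(\delta)$ there. By \eqref{decay} and Lemma \ref{trans}, they remain $O(\delta)$, so $d_m\le C\delta$ on the whole first block.

Suppose that a later block is entered with $d_m\le Cd$, where $\delta\le d\le1$. Let $\theta$ be the least value of $\kappa(z)$ on this block. For $m$ in the block, put $\Sigma:=\sum_z\mu(z)\tau_z$, where $z$ runs over the equilibria of the block and $\tau_z$ is the time spent in the stay near $z$ up to $m$. We start a new disc \eqref{restart} at the beginning of the block and carry it along by \eqref{decay} and Lemma \ref{trans}. We also apply \eqref{grow}, using $\lambda(z)\le(1/\theta-1)\mu(z)$. This gives two bounds:
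$$
d_m\le C(e^{-\Sigma}+\delta),\qquad d_m\le Cd\,e^{(1/\theta-1+C\eta)\Sigma}.
$$
If $e^{-\Sigma}\le d^\theta$, the first one gives $d_m\le Cd^\theta$. Otherwise $\Sigma\le\theta\ln(1/d)\le1/\eta$, and the second one gives the same estimate.

Thus each block after the first multiplies the exponent of $\delta$ by $\kappa(z)$ for one of its equilibria $z$. Together with $z_0$, these equilibria form a sequence admissible in \eqref{kappa}. Hence $d_m\le C\delta^\kappa$ for all $m$, and Theorem \ref{abs} is proved.
\end{proof}

In Section \ref{s5}, we shall need the following by-product. Here $m_+:=\max\{m,0\}$.

\begin{corollary}\label{follow}
Let \eqref{pseudo} hold with $\delta$ small, let $\lambda_*:=\max_z\lambda(z)>0$, and let $x_m\in O_z$ for $m\le0$. Then there is a trajectory $y_{m+1}=T_my_m$ such that $\|y_m-x_m\|_V\le C\delta e^{\lambda_*m_+}$ for all $m$ with $\delta e^{\lambda_*m}\le c$. The constants $C,c>0$ depend only on $S$ and $B$.
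\end{corollary}

Indeed, for $m\le0$ the difference $e_m:=y_m-x_m$ has to solve $e_{m+1}-Le_m=\N_m(e_m)$, where $\N_m$ is $b$-Lipschitz and $|\N_m(0)|\le C\delta$. Under the condition $e_0^+=0$, the left-hand side has an inverse of norm at most $1/(10b)$ on bounded sequences, so there is a solution of size $O(\delta)$. We continue it forward. By Lemma \ref{chain}, the number of indices with $x_m\notin\bigcup O_z$ is uniformly bounded. During a stay near an equilibrium $z'$,
$$
|e_{m+1}|\le\big(e^{\lambda_*}+C(|x_m-z'|+|e_m|+\eta)\big)|e_m|+C\delta.
$$
Since $\eta m\le1/\lambda_*$, estimate \eqref{sum} gives the claim as long as $\sum_{0\le l<m}|e_l|\le1$. For small $c$, this condition persists by induction.

\section{The distance between the attractors as $\eb\to0$}\label{s4}

In this section, we apply Theorem \ref{abs} to \eqref{ell}. From now on, $\rho=\rho(\eb)$ and $\delta=\delta(\eb)$ are given by \eqref{rd}, and $\alpha\in(0,1)$ is the interpolation exponent in \eqref{A2}.

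\begin{theorem}\label{main}
Let \eqref{ass} hold. Then $\delta\to0$ and $\rho\to0$ as $\eb\to0$, and, for small $\eb$,
\begin{equation}\label{mainest}
\sup_{t\in\R}\dist_V^{sym}\big(\A_\eb(t),\A_0+w_\eb(t)\big)\le C\big(\delta^\kappa+\delta^\alpha\rho^{1-\alpha}\big).
\end{equation}
The same bound holds for $|D(\eb)-\rho|$. In particular, $D\le C(\rho+\delta^\kappa)$, and $D/\rho\to1$ if $\delta^\kappa=o(\rho)$. These conclusions remain true with $D$ replaced by $\sup_t\dist_V^{sym}(\A_\eb(t),\A_0)$.
\end{theorem}

\begin{proof}
We first estimate the corrector $w:=w_\eb=-R_\eb(g_\eb-\bar g)$.

\begin{lemma}\label{corr}
We have $\delta\to0$ and $\rho\le C\delta^{\alpha/2}$. Moreover, $w=w^0+\Dt w^1$ with
\begin{equation}\label{west}
\|w^0\|_2+\|w^1\|_2+\|w\|_2^2\le C\delta.
\end{equation}
\end{lemma}

\begin{proof}
The convergence $\delta\to0$ is clear for trigonometric polynomials and follows in general by uniform approximation. Since $H_\eb-\Dt^2H_\eb=g_\eb-\bar g$, the function $\Dt^2H_\eb$ is uniformly bounded in $L^2(\omega)$, and Landau's inequality gives $\sup_t\|\Dt H_\eb\|_{L^2}\le C\delta^{1/2}$. Put $w^0:=-R_\eb H_\eb$ and $w^1:=\Dt R_\eb H_\eb=R_\eb\Dt H_\eb$. Then \eqref{west} follows from \eqref{A1} applied to $H_\eb$ and to $\Dt H_\eb$. The bound for $\rho$ follows from \eqref{A2}.
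\end{proof}

The next lemma converts bounded solutions of either problem into approximate solutions of the other one. We set $g_0:=\bar g$.

\begin{lemma}\label{approx}
Let either $\eb'=0$ and $u^0=u-w$, where $u$ is a bounded solution of \eqref{ell} in $\Omega$, or $\eb'=\eb$ and $u^0=u+w$, where $u$ is a bounded solution of \eqref{par} in $\Omega$. Then there is a function $\tilde u$ such that
$$
\|\Lambda_{\eb'}\tilde u+f(\tilde u)+g_{\eb'}\|_\infty\le C\delta,\qquad
\sup_t\|\tilde u(t)-u^0(t)\|_V\le C(\delta+\delta^\alpha\rho^{1-\alpha}).
$$
\end{lemma}

\begin{proof}
Let $v:=u-w$ in the first case and $v:=u$ in the second. Then $v$ equals $-R_\eb(f(u)+\bar g)$ or $-R_0(f(u)+\bar g)$ respectively. By Proposition \ref{known} and \eqref{A1}, $\|\Dt u\|_{p_1}\le C$. Differentiating the formula for $v$ and using \eqref{A1} and \eqref{A2}, we get
$$
\|\Dt v\|_\infty+\|\Dt^2v\|_{p_1}\le C.
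$$
In both cases, substitution gives
$$
\Lambda_{\eb'}u^0+f(u^0)+g_{\eb'}=\pm\mathcal E,\qquad \mathcal E:=\eb^2a\Dt^2v-f(v+w)+f(v),
$$
and $\|\mathcal E\|_{p_1}\le C(\delta+\rho)$. Furthermore,
$$
f(v+w)-f(v)=f'(v)w^0-(\Dt f'(v))w^1+\Dt(f'(v)w^1)+O(|w|^2).
$$
Let $R:=R_{\eb'}$. We estimate the first three terms by \eqref{A1} with $s=2$, using that $R$ commutes with $\Dt$, and the last one by \eqref{A3} with $s=s'=1$. In view of \eqref{west}, this gives $\|R\mathcal E\|_1\le C\delta$.

To improve the integrability of the error, we set $u^{j+1}:=-R(f(u^j)+g_{\eb'})$ for $0\le j\le n+2$. Then $u^1-u^0=\mp R\mathcal E$ and $u^{j+1}-u^j=-R(f(u^j)-f(u^{j-1}))$. By induction, \eqref{A2} and \eqref{A3} give
$$
\sup_t\|u^{j+1}-u^j\|_V\le C(\delta+\rho),\qquad \|u^{j+1}-u^j\|_{s_j}\le C\delta,\quad \frac1{s_j}=1-\frac j{n+2}.
$$
The function $\tilde u:=u^{n+3}$ has the residual $f(u^{n+3})-f(u^{n+2})$, which is $O(\delta)$ in $L^\infty$. Finally, $\|\tilde u-u^0\|_1\le C\delta$ and $\tilde u-u^0=-R(f(u^{n+2})-f(u^0)\pm\mathcal E)$. So \eqref{A2} bounds this difference in $V$ by $C\delta^\alpha(\delta+\rho)^{1-\alpha}$.
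\end{proof}

Fix $t\in\R$ and a ball $B$ containing $\A_0$ and the values of all the functions $\tilde u$. Let $T_m:=U^{\eb'}_{g_{\eb'}}(t+m+1,t+m)$ and $x_m:=\tilde u(t+m)$. By \eqref{lip}, $\|x_{m+1}-T_mx_m\|_V\le C\delta$.

It remains to check the first condition in \eqref{pseudo} for $\eb'=\eb$. If $u$ solves \eqref{ell} in a half-cylinder, then $u-w$ solves the same problem with the force $\bar g+f(u)-f(u-w)=\bar g+O(\rho)$. Hence Proposition \ref{known} gives $\|T_m-S\|_{C(3B)}\le C(\rho+\eb^{\alpha_0})$. Interpolating with the $C^{1,1}$-bound, we obtain
$$
\|T_m-S\|_{C^1(2B)}\le C(\rho+\eb^{\alpha_0})^{1/2}.
$$
By Lemma \ref{corr}, this is at most a positive power of $\delta$. So \eqref{pseudo} holds with $C\delta$ in place of $\delta$, and Theorem \ref{abs} gives $\dist(\tilde u(t),\A_T(0))\le C\delta^\kappa$.

A backward bounded trajectory of the maps $T_m$ extends to a bounded solution in $\Omega$. Therefore $\A_T(0)\subset\A_0$ if $\eb'=0$, and $\A_T(0)\subset\A_\eb(t)$ if $\eb'=\eb$. The two cases of Lemma \ref{approx} now give the two halves of \eqref{mainest}.

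Finally, both one-sided distances between $\A_0$ and $\A_0+w(t)$ equal $\|w(t)\|_V$. To see this, take a functional of norm one which equals $\|w(t)\|_V$ at $w(t)$, and consider its extremum points on $\A_0$. Consequently, $\dist_V^{sym}(\bigcup_t(\A_0+w(t)),\A_0)=\rho$. The remaining assertions follow from \eqref{mainest} and the triangle inequality. Theorem \ref{main} is proved.
\end{proof}

To pass to powers of $\eb$, we integrate by parts in the definition of $H_\eb$. This gives $\delta\le C\eb$ if $g-\bar g$ has a primitive with finite norm $\|\cdot\|_2$, as assumed in \cite{VZ} for \eqref{old}. It gives $\delta\le C\eb^2$ if $g-\bar g$ has a second primitive bounded in $L^2(\omega)$, for instance, if $g$ is periodic.

The size of $\rho$ also depends on the regularity in $x$. We say that $g$ \emph{has a smooth primitive} if $g-\bar g=\Dt G$, where $G|_{\partial\omega}=0$ and the functions $G$, $\Dt^2G$, $\Dx G$ are almost-periodic in $L^{p_1}(\omega)$ with zero mean.

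\begin{corollary}\label{powers}
Let \eqref{ass} hold and let $g$ have a smooth primitive.

1. We have $D(\eb)\le C\eb^\kappa$. If $\kappa=1$, then \eqref{asym} holds.

2. If $g$ is periodic, then $D(\eb)\le C\eb^{\min\{1,2\kappa\}}$, and \eqref{asym} holds for $\kappa>1/2$.

3. If $g\equiv\bar g$, then $D(\eb)\le C\eb^{2\kappa}$.
\end{corollary}

Indeed, a direct computation gives
$$
w_\eb=-\eb\gamma^{-1}G(t/\eb)-\eb R_\eb\big[a\gamma^{-1}(\Dt^2G+\Dx G)(t/\eb)\big].
$$
By Lemma \ref{corr}, applied to the force in brackets, the last term is $o(\eb)$ in $V$ uniformly in $t$. Also $H_\eb=\eb\Dt\tilde H_\eb$, where $\tilde H_\eb$ is built from $G$ in the same way as $H_\eb$ from $g-\bar g$, and $\Dt\tilde H_\eb\to0$ by Landau's inequality. Thus
\begin{equation}\label{smooth}
w_\eb(t)=-\eb\gamma^{-1}G(t/\eb)+o(\eb),\qquad \delta=o(\eb),
\end{equation}
and all three assertions follow from Theorem \ref{main}.

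\begin{remark}
For a scalar equation on an interval with smooth data, transversality is automatic \cite{He,An}. In that case $\kappa=1$, and \eqref{asym} follows from hyperbolicity alone.
\end{remark}

\section{Sharpness of the exponent}\label{s5}

In this section, we show that the losses described by \eqref{kappa} do occur. We write $X\asymp Y$ if $X/Y$ lies between two positive constants.

\begin{theorem}\label{sharp}
Let $\theta\in(0,1)$ and $N\ge1$. There is a system \eqref{par} on $\omega=(0,\pi)$, with $k=2N+1$ and smooth $f$ and $\bar g$, which satisfies \eqref{ass} and has $\min_z\kappa(z)=\theta$ and $\kappa=\theta^N$. It admits two forces with mean $\bar g$ and with smooth primitives such that:

1. the first force is periodic and $D(\eb)\asymp\eb^{\min\{1,2\kappa\}}$ as $\eb\to0$;

2. for the second one, $D(\eb_j)\asymp\delta(\eb_j)^\kappa=\eb_j^{\kappa+o(1)}$ along a sequence $\eb_j\to0$.
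\end{theorem}

\begin{proof}
The system will contain components $v_0,\dots,v_N$, at least one of which vanishes at each point of $\A_0$. We shall find a bounded solution of \eqref{ell} for which all of them are of size $\delta^\kappa$ at some moment.

Put $\mu:=\theta$, $\lambda:=1-\theta$ and $\LL:=A(\partial_x^2+1)$, where $A$ is large. Consider first a scalar equation $\Dt v=\LL v-\Pi(x,v)$ with smooth $\Pi$ satisfying $\Pi(x,v)v\ge cv^2-C$. Assume that
$$
\bar\Pi(s):=\frac2\pi\int_0^\pi\Pi(x,s\sin x)\sin x\,dx
$$
has only simple zeros. Multiplication by $v$ bounds the equilibria in $H^1$ uniformly in $A\ge1$. By the Lyapunov--Schmidt reduction of $v''+v=\Pi/A$, for large $A$ they correspond one-to-one to the zeros $s$ of $\bar\Pi$ and tend to $s\sin x$ in $C^1$. By the minimax principle, the first eigenvalue of the linearization tends to $-\bar\Pi'(s)$ and the second to $-\infty$. We use this twice.

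First, the map $\Pi\mapsto\bar\Pi$ multiplies each odd monomial by a positive number, which is $1$ for the linear one. So there is an odd polynomial $P$ with positive leading coefficient such that the real zeros of $\bar P$ are $0,\pm1,\pm2$, with slopes $\mu,-\lambda/2,2\mu$ respectively. For large $A$, the equation
\begin{equation}\label{timer}
\Dt v=\LL v-P(v)
\end{equation}
has five equilibria. The first eigenvalue at zero is exactly $-\mu$. The only unstable equilibria are $\pm\phi$ with $\phi\approx\sin x$, and each of them has one positive eigenvalue, which is less than $\lambda$. All remaining eigenvalues, at all equilibria, are less than $-\mu$. By the comparison principle, the unstable manifold of $\phi$ consists of $\phi$, an increasing orbit and a positive decreasing orbit $\xi(t)\to0$. We also have $\phi>0.4$ on $I:=\{x:\sin x\ge1/2\}$.

Second, fix $0\le\zeta\in C_0^\infty(2/3,2)$ with $\zeta(1)>0$ and an odd $\ell\ge3$ with $(\ell-1)\lambda>\mu$. Let $Q$ be even with $Q(0)=0$, $Q'\in C_0^\infty(\R)$, $Q'(s)=s-s^\ell$ for $|s|\le2$, and $sQ'(s)\le0$ for $|s|\ge1$. Choose $\beta>0$ so that the first eigenvalue of $\LL-\mu+\beta\zeta(\sin x)$ is exactly $\lambda$, and let $\psi\asymp\sin x$ be the eigenfunction. As $A\to\infty$, the number $\beta$ converges. For the equation
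\begin{equation}\label{released}
\Dt v=\LL v-\mu v+\beta\zeta(\sin x)Q'(v),
\end{equation}
the limit function $\bar\Pi$ equals $-\lambda s+cs^\ell$ for $|s|\le2$ and has the sign of $s$ for $|s|\ge2$. Hence \eqref{released} has three equilibria for large $A$. Apart from the eigenvalue $\lambda$ at zero, all their eigenvalues are less than $-\mu$. We fix such an $A>1$.

Let $\chi$ be a smooth cut-off equal to $1$ on $[-0.1,0.1]$ and to $0$ outside $[-0.2,0.2]$. Put $P_0(v):=\mu(v-v^2+v^3)$ and $P_i:=P$ for $i\ge1$. For a small $\tau>0$, our system for $u=(v_0,\dots,v_N,y_0,\dots,y_{N-1})$ is
\begin{equation}\label{sys}
\begin{gathered}
\Dt v_i=\LL v_i-P_i(v_i)+\partial_{v_i}W,\qquad \Dt y_i=A(\partial_x^2y_i+\sin x)+\partial_{y_i}W,\\
W:=\beta\tau^2\sum_{i=0}^{N-1}Q(v_i/\tau)\,\zeta(y_i)\,\chi(v_{i+1}).
\end{gathered}
\end{equation}
It has the form \eqref{par} with $a=A$ and $\gamma=1$. The first two conditions of \eqref{ass} hold because $\nabla W$, $u.\nabla W$ and $\nabla^2W$ are bounded. Since $Q'(0)=\chi'(0)=0$, each $v_i$ solves a linear homogeneous equation with a bounded potential.

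\begin{lemma}\label{structure}
For small $\tau$, the equilibria of \eqref{sys} are hyperbolic, $\max_z\lambda(z)=\lambda$, $\min_z\kappa(z)=\theta$, $\kappa=\theta^N$, and
\begin{equation}\label{planes}
\A_0\subset\bigcup_{i=0}^N\{v_i=0\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla W=O(\tau)$ and $P_0(v)v\ge\frac34\mu v^2$. So on $\A_0$ the functions $v_0$ and $y_i-\sin x$ are $O(\tau)$, and $v_1,\dots,v_N$ are close to the attractor of \eqref{timer}. Call $v_i$ \emph{large} if $|v_i|>0.3$ on $I$ and \emph{small} if $|v_i|<0.1$ on $\bar\omega$. At an equilibrium, each $v_i$ is close to an equilibrium of \eqref{timer}, so it is either large or close to zero.

The points of the attractor of \eqref{timer} with $\min_I|v|\le0.35$ form a compact subset of the basin of zero. Therefore a component which fails to be large at some moment is eventually small, and a component close to zero stays small. Thus, along a heteroclinic orbit, each $v_i$ either keeps its type for all $t$ or goes from large to small.

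Consider a region where the types are fixed and $|y_i-\sin x|<1/6$. There $\zeta(y_i)$ is supported in $I$, and \eqref{sys} splits exactly into independent blocks $(v_i,y_i)$, $i<N$, and $v_N$. Call the block $i<N$ \emph{active} if $v_i$ and $v_{i+1}$ are both small.

In a block which is not active, the corresponding term of $W$ is absent or depends on $y_i$ only. So $\Dt v_i=\LL v_i-P_i(v_i)$, while $y_i$ has a unique equilibrium, with spectrum below $-\mu$. An active block, written in the variables $(v_i/\tau,y_i)$, is a regular $O(\tau)$-perturbation of the product of \eqref{released} and a heat equation. Its equilibria are uniformly bounded in these variables, so there are three of them. Two have spectrum below $-\mu$. The third is $(0,\sin x)$, where the linearization does not depend on $\tau$.

Hence no equilibrium of \eqref{sys} has eigenvalues in $(-\mu,0]\cup(\lambda,\infty)$, and so $\kappa(z)\ge\theta$. A heteroclinic orbit with no change of type is a product of orbits which are stationary or end at stable equilibria, so it is transversal. A chain contains at most $N$ changes of type, and therefore $\kappa\ge\theta^N$.

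Let $z_i$ be the equilibrium with $v_0=\dots=v_i=0$, $v_{i+1}=\dots=v_N=\phi$ and all $y_j=\sin x$. It has index $N$, and for $i\ge1$ both $\lambda$ and $-\mu$ are among its eigenvalues. Taking $v_i=\xi(t)$, we connect $z_{i-1}$ to $z_i$. This orbit is not transversal, since the indices are equal and its velocity lies in $E^u\cap E^s$. Thus $\kappa=\theta^N$.

Finally, given an equilibrium, let $i$ be the largest index such that $v_0,\dots,v_i$ are small. Block $i$ is not active, so near this equilibrium $v_i$ solves a scalar equation for which zero is exponentially stable. Hence $v_i\equiv0$ on the unstable manifold of the equilibrium, which proves \eqref{planes}.
\end{proof}

We fix $\tau$ and construct a special trajectory in $\A_0$. For a large $X$, define the times $0=t_1<\dots<t_{N+1}=:t_*$ by $X+\lambda(t_*-t_i)=\theta^{i-N-1}X$. Then
\begin{equation}\label{times}
\mu(t_{i+1}-t_i)=X+\lambda(t_*-t_{i+1}),\qquad X+\lambda t_*=X/\kappa.
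\end{equation}
Let $\bar u$ be the solution of \eqref{sys} given for $t\le0$ by $\bar v_0=0$, $\bar y_i=\sin x$ and $\bar v_i=\xi(t-t_i)$, $i\ge1$. Here $\xi$ is shifted in time, once and for all, so that for $t\le0$ it is large and $|\bar u(t)-z_0|\le r/2$.

\begin{lemma}\label{orbit}
We have $\bar v_0\equiv0$, $\bar y_0\equiv\sin x$ and $\chi(\bar v_1)=\chi(\xi)$ for $t\le t_*$. For $1\le i\le N$, uniformly in large $X$,
\begin{equation}\label{sizes}
\bar v_i\asymp e^{-\mu(t-t_i)}\sin x\ \text{ on }[t_i,t_{i+1}],\qquad
\bar v_i\asymp e^{-X-\lambda(t_*-t)}\sin x\ \text{ on }[t_{i+1},t_*].
\end{equation}
\end{lemma}

\begin{proof}
The first two identities are clear, and they imply $\bar v_1=\xi$ for $t\le t_2$. The two formulas in \eqref{sizes} agree at $t_{i+1}$ by \eqref{times}. We prove them by induction over the intervals $[t_l,t_{l+1}]$.

On such an interval, the components $\bar v_i=\xi(t-t_i)$ with $i>l$ are still large, the terms of $W$ with $i\ge l$ vanish, and $\bar y_i=\sin x$ for $i\ge l$. Fix $T_0$ such that $\xi(T_0)$ is close to zero. On $[t_l,t_l+T_0]$, comparison with multiples of $e^{\pm C(t-t_l)}\sin x$ preserves \eqref{sizes}. In particular, $\bar v_{l-1}=O(e^{-X})$, so $\bar v_l$ solves \eqref{timer} up to $O(e^{-2X})$ and is close to $\xi(T_0)$ at the end of this time.

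From then on, $\bar v_l$ is small, solves \eqref{timer} exactly and decays exponentially. Its potential $-\mu+O(\bar v_l^2)$ differs from $-\mu$ by an integrable term, which gives the first formula. As long as $|\bar v_i|\le e^{-X/2}$ for all $i<l$, these blocks are active, $\bar y_i-\sin x=O(e^{-X})$, and
$$
\Dt\bar v_i=\big(\LL-\mu+\beta\zeta(\sin x)+O(e^{-X})\big)\bar v_i.
$$
Since $t_*=O(X)$, comparison with multiples of $\exp((\lambda\pm Ce^{-X})t)\psi$ gives the second formula and shows that the bound $e^{-X/2}$ is never reached. Finally, both $\bar v_1$ and $\xi$ are small on $[t_2,t_*]$.
\end{proof}

We turn to the elliptic problem. We choose $g$ so that a term $b(t/\eb)\sin x$ is added to the right-hand side of the equation for $v_0$, where either $b(t)=\cos t$, or
$$
b(t)=\sum_{j\ge1}b_j\cos(\nu_jt),\qquad b_j:=\eb_j/j^3,\quad \nu_j:=\eb_j/j,\quad \eb_j:=2^{-2^j}.
$$
Both forces have smooth primitives. In the first case $\delta\asymp\eb^2$. In the second case we take $\eb=\eb_j$. Then
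\begin{equation}\label{lac}
\sum_{l\ne j}\frac{b_l}{1+(\nu_l/\eb)^2}=O(\eb^{3/2})=o(b_j),
\end{equation}
so $\delta\asymp b_j=\eb^{1+o(1)}$. The upper bounds follow from Theorem \ref{main} and \eqref{smooth}, and the periodic case with $\kappa>1/2$ follows from \eqref{asym}. In the remaining cases $\eb=O(\delta^\kappa)$, and we have to show that $D\ge c\delta^\kappa$.

Define $X$ by $e^{-X}=(K\delta)^\kappa$, where $K$ is a large fixed number. By \eqref{times}, $\delta e^{\lambda t_*}=e^{-X}/K\to0$. We apply Lemma \ref{approx} to $\bar u$ and Corollary \ref{follow} to the resulting pseudo-trajectory. In view of \eqref{lip} and \eqref{smooth}, this gives a bounded solution $u$ of \eqref{ell} with
\begin{equation}\label{E}
E(t):=\|u(t)-\bar u(t)-w_\eb(t)\|_V\le C\delta e^{\lambda t_+}+o(\eb),\qquad t\le t_*,
\end{equation}
where $C$ does not depend on $K$. Only the $v_0$-component of $w_\eb$ is nonzero. So we may fix $K$ such that, by \eqref{sizes},
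\begin{equation}\label{vi}
\|v_i(t)\|_{L^2}\ge c\delta^\kappa,\qquad 1\le i\le N,\quad t_*-1\le t\le t_*.
\end{equation}

It remains to bound $v_0$ from below. Let $\mathcal M(t):=\LL-\mu+\beta\zeta(\sin x)\chi(\xi(t))$. For $t\le t_*$, the function $v_0$ tends to zero uniformly, and Lemma \ref{orbit} gives
\begin{align*}
\Dt v_0-A\eb^2\Dt^2v_0-\mathcal M(t)v_0&=b(t/\eb)\sin x+\mu v_0^2+O(|v_0|^3+E|v_0|)\\
&\ge b(t/\eb)\sin x+\tfrac\mu2v_0^2-CE^2.
\end{align*}
Let $\Psi$ be the solution of $\Dt\Psi+\mathcal M(t)\Psi=0$ which equals $e^{-\lambda t}\psi$ for large $t$. It is positive, smooth in $t$ and independent of $\eb$. Since $\mathcal M(t)=\LL-\mu$ for $t\le0$, it is $O(e^{\mu t})$ as $t\to-\infty$, together with its $t$-derivatives. Let $\vartheta\ge0$ be a smooth function equal to $1$ for $t\le-1$ and to $0$ for $t\ge0$. Then $\Phi:=\vartheta(t-t_*)\Psi$ and each of its $t$-derivatives are uniformly bounded in $L^1(\Omega)$.

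We multiply the last inequality by $\Phi$ and integrate by parts. The term with $\eb^2\Dt^2v_0$ gives $o(\eb^2)$. By \eqref{E}, the term with $E^2$ gives $O(\delta^2e^{\lambda t_*})+o(\eb^2)$. Both are $o(\delta)$, so
\begin{equation}\label{test}
-\int_\Omega\vartheta'(t-t_*)\,v_0\Psi\ge\int_\Omega b(t/\eb)\Phi\sin x+\frac\mu2\int_\Omega v_0^2\Phi-o(\delta).
\end{equation}
For $b=\cos t$, the first integral on the right is $O(\eb^3)$. The second is at least $c\eb^2$, because $v_0=\eb\sin(t/\eb)\sin x+o(\eb)$ for $0\le t\le1$ by \eqref{smooth} and \eqref{E}. For the other force, we drop the second integral. The modes $l\ne j$ contribute $o(b_j)$ to the first one by \eqref{lac}, while the mode $j$ contributes
$$
b_j\int_\Omega\cos(t/j)\,\Phi\sin x=b_j\Big(\int_\Omega\Psi\sin x+o(1)\Big).
$$
In both cases, the right-hand side of \eqref{test} is at least $c\delta$.

The left-hand side is at most $Ce^{-\lambda t_*}\max_{[t_*-1,t_*]}\|v_0\|_{L^2}$. Thus $\|v_0(t)\|_{L^2}\ge c\delta e^{\lambda t_*}\ge c'\delta^\kappa$ for some $t\in[t_*-1,t_*]$. By \eqref{vi} and \eqref{planes}, the point $u(t)\in\A_\eb(t)$ is at distance at least $c\delta^\kappa$ from $\A_0$, even in $L^2(\omega)$. Theorem \ref{sharp} is proved.
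\end{proof}

\begin{remark}
Theorem \ref{sharp} shows that the powers in the first two assertions of Corollary \ref{powers} are optimal in the class of systems with a given $\kappa$. An individual system may converge faster. For autonomous forces we have proved only the upper bound $C\eb^{2\kappa}$, and we do not claim that it is attained.
\end{remark}

\section{Appendix. Uniform estimates for the linear equation}

Here $R_\eb h$ denotes the solution of $\Lambda_\eb u=h$ in $\Omega$, $u|_{\partial\omega}=0$, which is bounded in the uniformly local sense. The operator $R_\eb$ commutes with shifts in $t$.

\begin{lemma}
There is $\alpha=\alpha(n,p,p_1)\in(0,1)$ such that, uniformly in small $\eb\ge0$,
\begin{align}
\|\Dt R_\eb h\|_s+\|\Dx R_\eb h\|_s&\le C_s\|h\|_s,\qquad 2\le s<\infty,\label{A1}\\
\sup_t\|R_\eb h(t)\|_V&\le C\|R_\eb h\|_1^\alpha\|h\|_{p_1}^{1-\alpha}\le C\|h\|_{p_1},\label{A2}\\
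\|R_\eb h\|_{s'}&\le C\|h\|_s,\qquad 1\le s\le s'\le\infty,\quad \tfrac1s-\tfrac1{s'}\le\tfrac1{n+2}.\label{A3}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{A1} is \cite[Corollary 8.6]{VZ} with the initial time sent to $-\infty$. For $s=p_1$, it bounds $R_\eb h$ in $C_b(\R,W^{2-2/p_1,p_1})$ and in $C_b^{1-1/p_1}(\R,L^{p_1})$. Since $p_1>p$, estimate \eqref{A2} follows by interpolation, first in $t$ and then in $x$.

To prove \eqref{A3}, we diagonalize $a$ and $\gamma$ simultaneously. This reduces the problem to the scalar case $a=1$, $\gamma>0$. For $\eb>0$,
$$
R_\eb h(t)=\int_0^\infty\!\!\int_\R p_\sigma(t-t')\,e^{\sigma\Dx}h(t')\,dt'\,d\sigma,
$$
where $p_\sigma$ is the Gaussian density with mean $\gamma\sigma$ and variance $2\eb^2\sigma$. The norm of $e^{\sigma\Dx}$ from $L^s$ to $L^{s'}$ is at most $m(\sigma):=C\sigma^{-n/(2n+4)}e^{-c\sigma}$. Hence $\|R_\eb h(\cdot)\|_{L^{s'}}$ is bounded by the convolution of $\|h(\cdot)\|_{L^s}$ with $\mathcal K:=\int_0^\infty m(\sigma)p_\sigma\,d\sigma$. Since $\int_0^\infty p_\sigma(t)\,d\sigma=\gamma^{-1}\min\{1,e^{\gamma t/\eb^2}\}$, the Cauchy--Schwarz inequality gives
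$$
\int_\R(1+t^2)\mathcal K(t)^2\,dt\le C\int_0^\infty(1+\sigma^2)m(\sigma)^2\,d\sigma\le C.
$$
The same bound holds for $\eb=0$, when $\mathcal K(t)=\gamma^{-1}m(t/\gamma)$ for $t>0$ and $\mathcal K(t)=0$ for $t<0$. Thus $\sum_{j\in\Z}\|\mathcal K\|_{L^2(j,j+1)}\le C$, and \eqref{A3} follows from Young's inequality on unit intervals.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} S. Angenent, \emph{The Morse--Smale property for a semilinear parabolic equation}, J. Differential Equations 62 (1986), 427--442.
\bibitem{ACT} J. M. Arrieta, A. N. Carvalho and C. R. Takaessu Jr, \emph{Shadowing for infinite dimensional dynamical systems}, arXiv:2502.08315.
\bibitem{AS} J. M. Arrieta and E. Santamar\'ia, \emph{Distance of attractors for thin domains}, arXiv:1704.05352.
\bibitem{BV} A. V. Babin and M. I. Vishik, \emph{Attractors of Evolution Equations}, North-Holland, Amsterdam, 1992.
\bibitem{CMS} \`A. Calsina, X. Mora and J. Sol\`a-Morales, \emph{The dynamical approach to elliptic problems in cylindrical domains, and a study of their parabolic singular limit}, J. Differential Equations 102 (1993), 244--304.
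\bibitem{CP} A. N. Carvalho and L. Pires, \emph{Rate of convergence of attractors for singularly perturbed semilinear problems}, arXiv:1606.03772.
\bibitem{HR} J. K. Hale and G. Raugel, \emph{Lower semicontinuity of attractors of gradient systems and applications}, Ann. Mat. Pura Appl. 154 (1989), 281--326.
\bibitem{He} D. Henry, \emph{Some infinite-dimensional Morse--Smale systems defined by parabolic partial differential equations}, J. Differential Equations 59 (1985), 165--205.
\bibitem{Ki} K. Kirchg\"assner, \emph{Wave-solutions of reversible systems and applications}, J. Differential Equations 45 (1982), 113--127.
\bibitem{Ko} I. N. Kostin, \emph{Regular approach to attractors of singularly perturbed equations}, J. Soviet Math. 62 (1992), 2664--2689.
\bibitem{Pa} J. Palis, \emph{On Morse--Smale dynamical systems}, Topology 8 (1969), 385--404.
\bibitem{Pi} S. Yu. Pilyugin, \emph{Shadowing in Dynamical Systems}, Lecture Notes in Math. 1706, Springer, Berlin, 1999.
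\bibitem{Sch} A. Scheel, \emph{Existence of fast traveling waves for some parabolic equations: a dynamical systems approach}, J. Dynam. Differential Equations 8 (1996), 469--547.
\bibitem{VZ} M. I. Vishik and S. V. Zelik, \emph{Attractors for the nonlinear elliptic boundary value problems and their parabolic singular limit}, Commun. Pure Appl. Anal. 13 (2014), 2059--2093; arXiv:1110.1834.
\bibitem{VZC} M. I. Vishik, S. V. Zelik and V. V. Chepyzhov, \emph{Regular attractors and nonautonomous perturbations of them}, Sb. Math. 204 (2013), 1--42.
\end{thebibliography}

\end{document}
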